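\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\CoAlg}{\mathbf{CoAlg}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}

\title{The Scope of Coalgebraic Semantics for\\ Intuitionistic Modal Logic}
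\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Kripke frames for intuitionistic modal logic with $\Box$ form a category of coalgebras. Let $\C$ be a category of posets and p-morphisms which is closed under upsets, p-morphic images and disjoint unions. We show that the category of frames based on $\C$ is equivalent to the category of coalgebras for an endofunctor on $\C$ if and only if $\C$ has all small products. The equivalence is not assumed to respect underlying posets. This extends the representation of image-finite frames by Almeida and Bezhanishvili (2024), and settles the case which they left open, going back to Litak (2014) and de Groot and Pattinson (2020): the category of all intuitionistic modal frames has no such representation. As applications, we obtain representations for frames whose principal upsets are linear, of bounded size or of bounded depth, show that none exists for frames of width two, and characterize the endofunctors on posets which have an intuitionistic lifting over arbitrary posets.
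\end{abstract}

\section{Introduction}

The frames of classical modal logic are coalgebras: Kripke frames for the powerset functor, and descriptive frames for the Vietoris functor \cite{KKV}. There are similar descriptions for positive modal logic \cite{Pal}.

For intuitionistic modal logic the situation is less simple. A frame for the language with $\Box$ \cite{WZ} is a poset $X$ with a monotone map from $X$ to its upsets. Morphisms of frames have to be p-morphisms, whereas this structure map need not be one. Litak \cite{Lit} and de Groot and Pattinson \cite{dGP} asked whether these frames are nevertheless the coalgebras for some endofunctor on posets with p-morphisms. Almeida and N.~Bezhanishvili \cite{AB} gave a positive answer for descriptive frames and for Kripke frames based on image-finite posets, using right adjoints which Almeida \cite{Alm} obtained from a construction of Ghilardi \cite{Ghi}. They left open the case of arbitrary posets. With Dukic they later treated Fischer Servi logic \cite{ABD}, again for descriptive and image-finite frames.

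It is known that size can be an obstacle in this setting. De Jongh \cite{dJ} proved that there is no free complete Heyting algebra on two generators, and G.~Bezhanishvili and Kornell \cite{BK} proved that posets with p-morphisms lack binary products. This excludes a right adjoint of the kind used in \cite{AB}. It does not by itself exclude a functor of some other form, nor an equivalence which changes the underlying posets.

In this paper we solve the problem for every \emph{covariety} of posets, that is, every class $\C$ closed under upsets, p-morphic images and disjoint unions. Our main result, Theorem~\ref{main}, says that the frames based on $\C$ are equivalent to the coalgebras for an endofunctor on some covariety if and only if $\C$ has all small products. Nothing is assumed about the functor or the equivalence. We also show that a functor which represents the frames over their own underlying posets is unique on posets with a maximal point. Once a right adjoint is available, the positive direction is the argument of \cite{AB}. The main work lies in the converse, where we recover first the underlying posets, and then the right adjoint, from an arbitrary equivalence of categories.

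We give three applications: (1) representations well beyond the image-finite case, for posets whose principal upsets are chains, have bounded cardinality, or have bounded ordinal depth; (2) a negative answer to the question above for arbitrary posets, which holds already for directed posets of width two; and (3) a characterization of the functors for which the intuitionistic lifting proposed in \cite{AB} exists over arbitrary posets.

The paper is organized as follows. Section~\ref{prelim} fixes notation. Section~\ref{adjoint} studies the existence of the right adjoint for a covariety. The main results are proved in Section~\ref{results} and applied in Section~\ref{apps}. Section~\ref{concl} lists some remaining questions.

\section{Preliminaries}\label{prelim}

\subsection{Posets and Coalgebra}

Posets are sets, possibly empty. Categories and functors are classes, and we work in G\"odel--Bernays set theory with global choice. We write $1$ for the one-element poset and $\sqcup$ for disjoint union. A poset is \emph{rooted} if it has a least element, and \emph{image-finite} if each $\up x=\{y: x\leq y\}$ is finite.

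A map $f$ between posets is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$. The image of a p-morphism is an upset, and an injective p-morphism is an isomorphism onto its image. We write $\Pos$ for the category of posets with monotone maps, and $\Pos_p$ for that of posets with p-morphisms.

\begin{definition}
A \emph{covariety} is a class of posets which contains $1$ and is closed under upsets, p-morphic images and set-indexed disjoint unions. We regard it as a full subcategory of $\Pos_p$.
\end{definition}

Examples are $\Pos_p$, the image-finite posets, the discrete posets (that is, $\mathbf{Set}$), and the class of all posets validating a given consistent superintuitionistic logic. In a covariety $1$ is terminal and disjoint unions are coproducts.

\begin{definition}
Let $F$ be an endofunctor on a category $\D$. An \emph{$F$-coalgebra} is a pair $\cX=(X,c)$ with $c:X\to F(X)$ in $\D$. A \emph{coalgebra morphism} $(X,c)\to(Y,d)$ is a morphism $f:X\to Y$ with $F(f)\circ c=d\circ f$. The resulting category is $\CoAlg(F)$.
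\end{definition}

We use the standard facts that the forgetful functor $\CoAlg(F)\to\D$ reflects isomorphisms and creates colimits (see e.g.\ \cite{Barr}).

\subsection{Intuitionistic Modal Frames}

\begin{definition}
A \emph{$\Box$-frame} is a poset $(X,\leq)$ with a relation $R$ satisfying $R={\leq}\circ R\circ{\leq}$. Equivalently, each $R[x]$ is an upset, and $x\leq y$ implies $R[x]\supseteq R[y]$. A \emph{modal p-morphism} is a p-morphism $f$ with $f[R[x]]=R[f(x)]$ for all $x$. For a covariety $\C$, we denote by $\K(\C)$ the category of $\Box$-frames whose poset lies in $\C$, with modal p-morphisms.
\end{definition}

A \emph{generated subframe} is an upset closed under $R$. Images and preimages of generated subframes under modal p-morphisms are generated subframes, and bijective modal p-morphisms are isomorphisms. A frame is \emph{serial} if every $R[x]$ is non-empty. This happens exactly when it has a morphism to the one-point frame with reflexive $R$.

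\begin{definition}
Let $T:\C\to\Pos$ be a functor. A \emph{$T$-frame} is a poset $X\in\C$ with a monotone map $\gamma:X\to T(X)$. A morphism $(X,\gamma)\to(Y,\delta)$ is a p-morphism $f$ with $T(f)\circ\gamma=\delta\circ f$.
\end{definition}

These are dialgebras as used in \cite{dGP}. Let $\Up(X)$ be the poset of upsets of $X$ under reverse inclusion, and let $\Up$ act on p-morphisms by direct image. Then $\K(\C)$ is the category of $\Up$-frames.

A functor between categories of frames or coalgebras is \emph{concrete} if it leaves underlying posets and maps unchanged. For $\C$ the image-finite posets, it is shown in \cite{AB} that $\K(\C)$ is equivalent to $\CoAlg(P_G\circ\Up)$, where $P_G$ is right adjoint to the inclusion $\C\to\Pos$.

We will need the fact that images can be compared in categorical terms.

\begin{lemma}\label{images}
Let $g,h$ be morphisms with a common codomain, either in $\K(\C)$ or in $\CoAlg(F)$ for an endofunctor $F$ on a covariety $\D$. Then $\im g\subseteq \im h$ if and only if $uh=vh$ implies $ug=vg$ for all parallel morphisms $u,v$ out of that codomain.
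\end{lemma}
\begin{proof}
Left to right is clear. For the converse, let $X$ be the codomain and glue two copies of $X$ along $A=\im h$. In the case of frames, $A$ is a generated subframe, so the result is a frame. It lies in $\K(\C)$, being an image of $X\sqcup X$. In the case of coalgebras, the result is the pushout of $h$ with itself in $\D$, so it carries a coalgebra structure. In both cases the two embeddings $u,v$ of $X$ are morphisms which agree exactly on $A$. Thus $uh=vh$, and $ug=vg$ gives $\im g\subseteq A$.
\end{proof}

\section{Generalizing the functor $P_G$}\label{adjoint}

In this section we determine when the inclusion of a covariety in $\Pos$ has a right adjoint. In place of the step-by-step method of \cite{Ghi,Alm} we use the familiar construction of a terminal coalgebra as a quotient of a sum of small coalgebras \cite{AM,Barr}. For related results on locally finite Kripke frames see \cite{DG}.

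\subsection{Labelled posets}

\begin{definition}
Let $P$ be a poset. A \emph{$P$-labelled poset} is a poset $Z$ with a monotone map $v:Z\to P$. Morphisms are the p-morphisms which preserve labels. A \emph{bisimulation} on $(Z,v)$ is a relation $B\subseteq Z\times Z$ such that, whenever $xBy$:
\begin{enumerate}
\item $v(x)=v(y)$;
\item for each $x'\geq x$ there is $y'\geq y$ with $x'By'$;
\item for each $y'\geq y$ there is $x'\geq x$ with $x'By'$.
\end{enumerate}
We call $(Z,v)$ \emph{reduced} if every bisimulation on it is contained in the identity.
\end{definition}

Upsets of reduced labelled posets are reduced. We will often use the following observation:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{if $(Z,v)$ is reduced and $\theta:Z\to W$ is a p-morphism such that $\theta(z)=\theta(z')$ implies $v(z)=v(z')$, then $\theta$ is injective.}
\end{equation}
Indeed, the kernel of such a $\theta$ is a bisimulation.

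\begin{lemma}\label{reduction}
Every $P$-labelled poset has a morphism onto a reduced one. Two parallel morphisms with a reduced codomain are equal.
\end{lemma}
\begin{proof}
The union $\sim$ of all bisimulations on $(Z,v)$ is a bisimulation and an equivalence relation. Put $x\sqsubseteq y$ if $x\leq y'\sim y$ for some $y'$. This is a preorder containing $\leq$ and $\sim$. Suppose that $x\sqsubseteq y\sqsubseteq x$. Then $v(x)=v(y)$, by antisymmetry in $P$. If $x\leq x'$, then $y\sqsubseteq x'$, so $y\leq y'\sim x'$ for some $y'$; and symmetrically. Hence ${\sqsubseteq}\cap{\sqsupseteq}$ is a bisimulation, and equals $\sim$.

So $\sqsubseteq$ induces a partial order on $Z/{\sim}$, for which the quotient map is a morphism. The quotient is reduced, because bisimulations on it pull back to bisimulations on $Z$. Finally, for parallel morphisms $f,g$, the pairs $(f(z),g(z))$ form a bisimulation on their codomain.
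\end{proof}

\subsection{The functor $G_{\C}$}

\begin{definition}
A covariety $\C$ is \emph{$P$-bounded} if some cardinal bounds the size of all rooted reduced $P$-labelled posets in $\C$. It is \emph{bounded} if it is $P$-bounded for every poset $P$.
\end{definition}

\begin{proposition}\label{terminal}
The category of $P$-labelled posets in $\C$ has a terminal object $(G_\C(P),\varepsilon)$ if and only if $\C$ is $P$-bounded.
\end{proposition}
\begin{proof}
By \eqref{star}, every reduced labelled poset embeds in a terminal object, so the condition is necessary. Conversely, if $\C$ is $P$-bounded, choose a set of representatives of the rooted reduced $P$-labelled posets in $\C$. Let $G_\C(P)$ be a reduced image of their disjoint union; it lies in $\C$. Given $(Z,v)$ with $Z\in\C$, each $\up z$ maps onto a rooted reduced labelled poset, and so has a morphism to $G_\C(P)$. By Lemma~\ref{reduction} these morphisms agree on overlaps, and their union is the unique morphism $Z\to G_\C(P)$.
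\end{proof}

\begin{theorem}\label{products}
For a covariety $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ is bounded;
\item the inclusion $\C\to\Pos$ has a right adjoint $G_\C$;
\item $\C$ has all small products.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{terminal} gives the equivalence of (i) and (ii).

Assume (ii). Given a family $(X_i)$ in $\C$, let $P$ be its product in $\Pos$, with projections $\pi_i$. Let $\Pi$ be the upset of those $w\in G_\C(P)$ such that every $\pi_i\varepsilon$ restricts to a p-morphism on $\up w$. A p-morphism $\theta:Z\to G_\C(P)$ lands in $\Pi$ if and only if every $\pi_i\varepsilon\theta$ is a p-morphism. Hence $\Pi$ is the product of the $X_i$ in $\C$.

Assume (iii). Let $\mathbf 2$ be the chain $0<1$, and let $V$ be the poset consisting of a root and two maximal points $l_0,l_1$. For an upset $U$ of a poset $Z$ put $\neg U=\{z:\up z\cap U=\emptyset\}$. Let $a_U:Z\to\mathbf 2$ be the characteristic function of $U\cup\neg U$. Let $b_U:Z\to V$ send $\neg U$ to $l_0$, $\neg\neg U$ to $l_1$, and all other points to the root. A point outside $\neg U$ lies below a point of $U\subseteq\neg\neg U$, and a point outside $\neg\neg U$ lies below a point of $\neg U$. So both maps are p-morphisms. Moreover
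\[
U=a_U^{-1}(1)\cap b_U^{-1}(l_1).
\]
For $Y\in\{\mathbf 2,V\}$, the upset $Y_\C=\{y\in Y:\up y\in\C\}$ belongs to $\C$, and contains the image of every p-morphism from a member of $\C$ to $Y$.

Now fix $P$, and let $W$ be the product in $\C$ of $P$ copies of $\mathbf 2_\C$ and $P$ copies of $V_\C$. If $(Z,v)$ is a reduced $P$-labelled poset in $\C$, the maps $a_U,b_U$ for $U=v^{-1}[\up p]$, $p\in P$, induce a p-morphism $\theta:Z\to W$. The point $\theta(z)$ determines the set of $p\leq v(z)$, and hence $v(z)$. By \eqref{star}, $|Z|\leq|W|$.
\end{proof}

The next proposition is the argument of \cite{AB}, stated for an arbitrary covariety.

\begin{proposition}\label{lifting}
Let $T:\C\to\Pos$ be a functor such that $\C$ is $T(X)$-bounded for all $X\in\C$. Then $X\mapsto G_\C(T(X))$ is an endofunctor on $\C$, and its category of coalgebras is concretely isomorphic to the category of $T$-frames.
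\end{proposition}
\begin{proof}
Put $F(X)=G_\C(T(X))$. For a p-morphism $f$, let $F(f)$ be the unique p-morphism with $\varepsilon\circ F(f)=T(f)\circ\varepsilon$. Uniqueness makes $F$ a functor. By terminality, $c\mapsto\varepsilon c$ is a bijection between p-morphisms $X\to F(X)$ and monotone maps $X\to T(X)$. Likewise, $F(f)c=df$ holds if and only if it holds after composing with $\varepsilon$, that is, if and only if $T(f)\circ\varepsilon c=\varepsilon d\circ f$.
\end{proof}

\section{Main Results}\label{results}

We now show that the right adjoint is also necessary for a coalgebraic representation, even in the weak sense of an equivalence of categories.

\begin{theorem}\label{main}
For a covariety $\C$ the following are equivalent:
\begin{enumerate}
\item $\K(\C)$ is equivalent to $\CoAlg(F)$ for an endofunctor $F$ on some covariety $\D$;
\item $\K(\C)$ is concretely isomorphic to $\CoAlg(F)$ for an endofunctor $F$ on $\C$;
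\item $\C$ has all small products;
\item the inclusion $\C\to\Pos$ has a right adjoint $G_\C$;
\item $\C$ is bounded.
\end{enumerate}
In {\rm(i)} one necessarily has $\D=\C$, and in {\rm(ii)} one can take $F=G_\C\circ\Up$.
\end{theorem}

Conditions (iii), (iv) and (v) are equivalent by Theorem~\ref{products}. They imply (ii) by Proposition~\ref{lifting}, and (ii) implies (i). It remains to derive (v) and $\D=\C$ from (i). So we fix a covariety $\D$, an endofunctor $F$ on $\D$, and an equivalence
\[
E:\CoAlg(F)\to\K(\C).
\]

\subsection{Recovering the underlying poset}

At the outset, the carrier of a coalgebra $\cX$ need not be related to the poset of the frame $E\cX$. We will show that the two are naturally isomorphic when $E\cX$ is serial.

\begin{lemma}\label{transfer}
Let $g,h$ be coalgebra morphisms with codomain $\cX$.
\begin{enumerate}
\item $\im g\subseteq\im h$ if and only if $\im Eg\subseteq\im Eh$. In particular, $h$ is surjective if and only if $Eh$ is.
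\item Every generated subframe of $E\cX$ is $\im Ef$ for some morphism $f$ into $\cX$.
\item If $h$ is injective, then so is $Eh$.
\item $\cX$ is empty if and only if $E\cX$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from Lemma~\ref{images}, and (ii) holds because $E$ is full and essentially surjective. For (iii), factor $Eh$ through its image. Since $E$ is an equivalence, this gives $h=me$ with $Ee$ surjective and $Em$ injective. Then $e$ is surjective by (i), and injective because $h$ is. So $e$ is an isomorphism and $Eh$ is injective. For (iv), in both categories the empty object is the only initial one.
\end{proof}

Our main tool is an unravelling which makes sense for any functor.

\begin{definition}
Let $\cX=(X,c)$ be a coalgebra, and let $J$ be $\N$ or $\Z_k=\Z/k\Z$, where $k\geq1$. Let $X\times J$ be the disjoint union of $J$ copies of $X$, with inclusions $\iota_n:X\to X\times J$. We write $\cX\otimes J$ for the coalgebra on $X\times J$ with structure map
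\[
(x,n)\mapsto F(\iota_{n+1})(c(x)).
\]
\end{definition}

By functoriality of $F$, the following are coalgebra morphisms: the shift $s(x,n)=(x,n+1)$ on $\cX\otimes\N$; the reduction $p_k:\cX\otimes\N\to\cX\otimes\Z_k$; the projection $\cX\otimes J\to\cX$; and $f\times\id:\cX\otimes\N\to\cY\otimes\N$, for each morphism $f:\cX\to\cY$. The map $p_k$ is the coequalizer of $\id$ and $s^k$ in $\D$, and hence in $\CoAlg(F)$. We identify $\cX\otimes\Z_1$ with $\cX$.

Put
\[
M\cX=E(\cX\otimes\N),\qquad Mf=E(f\times\id),\qquad \sigma=Es.
\]
Each $Mf$ commutes with $\sigma$, and $\sigma$ is injective by Lemma~\ref{transfer}. By the same lemma, the generated subframe $\bigcap_n\im\sigma^n$ is $\im Eg$ for some $g$ with $\im g\subseteq\bigcap_n\im s^n=\emptyset$, so it is empty. Thus every point of $M\cX$ is uniquely of the form $\sigma^n(a)$ with
\[
a\in L\cX:=M\cX\setminus\im\sigma.
\]
We call $n$ the \emph{level} of the point. Since each $\im\sigma^n$ is a generated subframe, the level does not decrease along $\leq$ or $R$.

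\begin{lemma}\label{phi}
There is a bijection $\Phi_\cX$, preserving and reflecting inclusion, from the upsets of $X$ to the generated subframes of $M\cX$ which contain $\im\sigma$. For each morphism $f:\cX\to\cY$ and each upset $W$ of $Y$,
\[
\Phi_\cX(f^{-1}[W])=(Mf)^{-1}[\Phi_\cY(W)].
\]
In particular, $Mf$ preserves levels.
\end{lemma}
\begin{proof}
For an upset $U$ of $X$, let $X_U=(U\times\{0\})\cup\im s$. Every $\iota_{n+1}$ factors through $X_U$. So the formula defining $\cX\otimes\N$ also defines a coalgebra on $X_U$, and the inclusion $j_U$ of $X_U$ in $\cX\otimes\N$ is a morphism. Put $\Phi_\cX(U)=\im Ej_U$. The sets $X_U$ are exactly the upsets of $X\times\N$ containing $\im s$, so the first claim follows from Lemma~\ref{transfer}(i) and (ii).

For every $U$ we have
\[
U\subseteq f^{-1}[W]\iff \im((f\times\id)\circ j_U)\subseteq\im j_W\iff \Phi_\cX(U)\subseteq(Mf)^{-1}[\Phi_\cY(W)].
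\]
The last set is a generated subframe containing $\im\sigma$, so it must be $\Phi_\cX(f^{-1}[W])$. Taking $W=\emptyset$ shows that $Mf$ maps $L\cX$ into $L\cY$. As it commutes with $\sigma$, it preserves all levels.
\end{proof}

Next we compute the maps $Ep_k$. Some care is needed here, since a coequalizer of posets also collapses the cycles created by the identifications. For $a,b\in M\cX$ put
\[
a\preceq_k b\iff \sigma^{ki}(a)\leq\sigma^{kj}(b)\text{ for some }i,j\geq0.
\]

\begin{lemma}\label{coeq}
The map $Ep_k$ is surjective, and $Ep_k(a)\leq Ep_k(b)$ if and only if $a\preceq_k b$.
\end{lemma}
\begin{proof}
Since $\sigma$ is monotone, $\preceq_k$ is a preorder containing $\leq$. Let $q:M\cX\to Q$ be the quotient map onto the associated poset; note that $q\sigma^k=q$. Suppose that $\sigma^{ki}(a)\leq\sigma^{kj}(b)$. As $\sigma^{ki}$ is a p-morphism, there is $a'\geq a$ with $\sigma^{ki}(a')=\sigma^{kj}(b)$, and then $q(a')=q(b)$. So $q$ is a p-morphism and $Q\in\C$. Under the same assumption,
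\[
q[R[a]]=q[R[\sigma^{ki}(a)]]\supseteq q[R[\sigma^{kj}(b)]]=q[R[b]].
\]
Hence $R[q(a)]:=q[R[a]]$ defines a $\Box$-frame on $Q$, for which $q$ is a modal p-morphism.

If $g$ is a modal p-morphism with $g\sigma^k=g$, then $a\preceq_k b$ implies $g(a)\leq g(b)$. So $g$ factors uniquely through $q$, and the factor is a modal p-morphism because $q$ is a surjective one. Thus $q$ is a coequalizer of $\id$ and $\sigma^k$ in $\K(\C)$. So is $Ep_k$, and the two differ by an isomorphism.
\end{proof}

Fix a coalgebra $\cI$ such that $E\cI$ is a one-point frame with reflexive $R$. Call a coalgebra $\cX$ \emph{serial} if it has a morphism to $\cI$, or equivalently, if $E\cX$ is serial.

\begin{lemma}\label{layers}
The carrier of $\cI$ is a singleton, and for every serial coalgebra $\cX$:
\begin{enumerate}
\item comparable points of $M\cX$ have the same level;
\item $Ep_1$ restricts to an order isomorphism from $L\cX$ to $E\cX$;
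\item $R[a]\subseteq\im\sigma$ for all $a\in M\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a level-preserving morphism $M\cX\to M\cI$, so it is enough to prove (i) and (iii) for $\cI$.

(i) Since $E\cI$ has one point, Lemma~\ref{coeq} shows that $\preceq_1$ is the total relation on $M\cI$. Suppose that $a\leq b$, where $b$ has strictly greater level than $a$. As $b\preceq_1a$, we have $\sigma^i(a)\leq\sigma^i(b)\leq\sigma^j(a)$ for some $i,j$. Comparing levels gives $d:=j-i\geq1$. So $a'=\sigma^i(a)$ satisfies $a'\leq\sigma^d(a')$.

Let $k=d+1$, $Q=E(\cI\otimes\Z_k)$ and $q=Ep_k$. By Lemma~\ref{coeq}, $\sigma$ induces an order automorphism $\tau$ of $Q$ with $\tau q=q\sigma$ and $\tau^k=\id$. For $x=q(a')$ we get $x\leq\tau^d(x)=\tau^{-1}(x)$. Hence
\[
x\leq\tau^{-1}(x)\leq\dots\leq\tau^{-k}(x)=x,
\]
and $\tau$ fixes $x$. For any $b'\in M\cI$, the relation $b'\preceq_1a'$ now gives $\tau^m(q(b'))\leq x$ for some $m$, so $q(b')\leq x$. In the same way $a'\preceq_1b'$ gives $x\leq q(b')$. So $Q$ has one point, and $E$ sends the projection $\cI\otimes\Z_k\to\cI$ to an isomorphism. But this projection is not injective, since $k\geq2$ and $\cI$ is non-empty. This is a contradiction.

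(ii) Let $a,b\in L\cX$. If $\sigma^i(a)\leq\sigma^j(b)$, then $i=j$ by (i), and so $a\leq b$, because $\sigma^i$ is an injective p-morphism. Thus $\preceq_1$ agrees with $\leq$ on $L\cX$. Since $Ep_1\circ\sigma=Ep_1$, the claim follows from Lemma~\ref{coeq}.

In particular $L\cI$ has a single point $l$. By Lemma~\ref{phi} the carrier of $\cI$ has exactly two upsets, so it is a singleton.

(iii) We have to exclude $lRl$, so suppose that it holds. Choose $\cY$ such that $E\cY$ is the discretely ordered two-point frame in which each point is $R$-related only to the other. There is a morphism $f:\cY\to\cI$, and $L\cY$ has two points by (ii). Since $Mf$ is a level-preserving modal p-morphism, each of these points has an $R$-successor in $L\cY$. This successor is the other point, because $Ep_1$ preserves $R$ and $E\cY$ is irreflexive. So exactly two generated subframes of $M\cY$ contain $\im\sigma$, and the carrier of $\cY$ is a singleton by Lemma~\ref{phi}. Then $f$ is an isomorphism while $Ef$ is not, a contradiction.
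\end{proof}

\begin{proposition}\label{concrete}
We have $\D=\C$. For each $X\in\C$ there is a bijection $c\mapsto R_c$ from the serial coalgebra structures on $X$ to the relations making $X$ a serial $\Box$-frame. A p-morphism between the carriers of serial coalgebras is a coalgebra morphism if and only if it is a modal p-morphism for these relations.
\end{proposition}
\begin{proof}
Let $\cX=(X,c)$ be serial. By Lemma~\ref{layers}(i) and (iii), the generated subframes of $M\cX$ containing $\im\sigma$ are the sets $A\cup\im\sigma$ with $A$ an upset of $L\cX$. So, by Lemmas~\ref{phi} and~\ref{layers}(ii),
\[
\Psi_\cX(U)=Ep_1[\Phi_\cX(U)\cap L\cX]
\]
defines an isomorphism from the lattice of upsets of $X$ to that of $E\cX$. The principal upsets are the completely join-irreducible elements of these lattices. Hence $\Psi_\cX$ is the direct image map of an order isomorphism $\eta_\cX:X\to E\cX$.

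Let $f:\cX\to\cY$ be a morphism of serial coalgebras. From $Ep_1\circ Mf=Ef\circ Ep_1$ and Lemma~\ref{phi} we obtain $\Psi_\cX(f^{-1}[W])=(Ef)^{-1}[\Psi_\cY(W)]$. That is, for each upset $W$ of $Y$, we have $f(x)\in W$ if and only if $Ef(\eta_\cX(x))\in\eta_\cY[W]$. Upsets separate points, so $Ef\circ\eta_\cX=\eta_\cY\circ f$.

Let $R_c$ be the relation of $E\cX$, pulled back along $\eta_\cX$. Then $(X,c)\mapsto(X,\leq,R_c)$ is a concrete functor, isomorphic to the restriction of $E$. It is therefore an equivalence from serial coalgebras to serial frames in $\K(\C)$, which gives the claim about morphisms. If $R_c=R_{c'}$, then the identity is a coalgebra morphism $(X,c)\to(X,c')$, so $c=c'$. The functor is also surjective on objects, since coalgebra structures can be transported along order isomorphisms.

Every $X\in\C$ carries the serial frame $(X,\leq,\leq)$, so $\C\subseteq\D$. Conversely, let $Z\in\D$ and write $\cI=(1,e)$. The composite
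\[
Z\sqcup1\longrightarrow1\overset{e}{\longrightarrow}F(1)\longrightarrow F(Z\sqcup1),
\]
whose last map comes from the inclusion of $1$, is a serial coalgebra structure. So $Z\sqcup1\in\C$, and hence $Z\in\C$.
\end{proof}

\subsection{Recovering the right adjoint}

We next show that if all modal successors lie in a summand $S$, then the structure map factors through $F(S)$. Since $F(S)$ is a set, this will give the required bound.

\begin{lemma}\label{support}
Let $Y=Z\sqcup S$ be in $\C$, and let $s_0$ be a maximal point of $S$. Let $i:S\to Y$ be the inclusion and $r:Y\to S$ the retraction sending $Z$ to $s_0$. If $c$ is a serial coalgebra structure on $Y$ with $R_c[y]\subseteq S$ for all $y$, then $c=F(i)\circ F(r)\circ c$.
\end{lemma}
\begin{proof}
Let $Y'=Z\sqcup Z\sqcup S$. Let $e_0,e_1:Y\to Y'$ be the two embeddings, and let $\nabla:Y'\to Y$ be the map with $\nabla e_0=\nabla e_1=\id$. Consider the coalgebra structures
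\[
c_k=F(e_k)\circ c\circ\nabla\qquad(k=0,1)
\]
on $Y'$. For both of them $\nabla$ is a coalgebra morphism to $(Y,c)$. So both are serial, and by Proposition~\ref{concrete}, $\nabla[R_{c_k}[y]]=R_c[\nabla(y)]\subseteq S$ for all $y\in Y'$. Now $\nabla^{-1}[S]=S$ and $\nabla$ is the identity on $S$, so $R_{c_k}[y]=R_c[\nabla(y)]$. Hence $R_{c_0}=R_{c_1}$, and therefore $c_0=c_1$. As $\nabla$ is surjective, $F(e_0)c=F(e_1)c$.

Let $h:Y'\to Y$ be the p-morphism with $he_0=\id$ and $he_1=ir$. Composing the last equation with $F(h)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{concrete}, it only remains to show that $\C$ is $P$-bounded for each poset $P$, which we may take to be non-empty. Let $S$ be the set $P$ with the discrete order, and let $(Z,v)$ be a reduced $P$-labelled poset in $\C$. Define a serial $\Box$-frame on $Y=Z\sqcup S$ by
\[
R[z]=\{p\in S: v(z)\leq_P p\}\quad(z\in Z),\qquad R[p]=\{p\}\quad(p\in S).
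\]
Let $c$ be the corresponding coalgebra structure. By Lemma~\ref{support}, $c=F(i)\circ t$ for the p-morphism $t=F(r)c:Y\to F(S)$.

Let $W=t[Z]$, an upset of $F(S)$, and let $\theta:Z\to W$ be the restriction of $t$. Let $i':S\to W\sqcup S$ be the inclusion. Define a coalgebra structure $c'$ on $W\sqcup S$ by
\[
c'(w)=F(i')(w)\quad(w\in W),\qquad c'(p)=F(i')(t(p))\quad(p\in S).
\]
The surjection $g=\theta\sqcup\id_S$ is a coalgebra morphism, since $F(g)c=F(gi)t=F(i')t=c'g$. Writing $!$ for maps to $1$ and $\cI=(1,e)$, we have
\[
F(!)\circ c'\circ g=F(!)\circ c=e\circ{!}\circ g,
\]
so $c'$ is serial. By Proposition~\ref{concrete}, $g$ is a modal p-morphism, and thus $R_{c'}[\theta(z)]=g[R[z]]=R[z]$. So $\theta(z)$ determines $R[z]$, and hence $v(z)$. By \eqref{star}, $\theta$ is injective. Therefore $|Z|\leq|F(S)|$, a bound which depends only on $P$.
\end{proof}

\subsection{Uniqueness of the functor}

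The same ideas identify the functor in a concrete representation.

\begin{theorem}\label{unique}
Let $F$ be an endofunctor on $\C$ such that $\CoAlg(F)$ is concretely isomorphic to $\K(\C)$. Then $F$ is naturally isomorphic to $G_\C\circ\Up$ on the full subcategory of posets which have a maximal point.
\end{theorem}
\begin{proof}
We identify coalgebras with frames. Lemma~\ref{support} now holds without seriality, which was used only to pass between the two.

First, no frame $\cX\otimes\N$ contains an edge $(x,0)R(y,0)$. To see this, let $\cX'$ be the frame on $X\times\N$ in which $(a,n)R(b,m)$ if and only if $aRb$ and $m=n+1$. The projection $\pi:\cX'\to\cX$ is a surjective morphism, so such an edge lifts along $\pi\times\id$ to an edge $(x',0)R(y',0)$ of $\cX'\otimes\N$. Projecting to $\cX'$ gives $x'Ry'$. Also $x'\leq y'$, because $(\up x'\times\{0\})\cup\im s$ is the image of a morphism, as in Lemma~\ref{phi}. But $R$ and $\leq$ are disjoint in $\cX'$.

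Now let $X\in\C$ have a maximal point, and let $c_X$ be the coalgebra structure corresponding to the empty relation on $X$. For $Z\in\C$ and a p-morphism $\theta:Z\to F(X)$, let $\cY_\theta$ be the coalgebra on $Z\sqcup X$ with structure map $F(i)\circ[\theta,c_X]$, where $i$ is the inclusion of $X$. Write $R_\theta$ for its relation. Since $i$ is a morphism, $R_\theta[x]=\emptyset$ for $x\in X$.

We claim that $R_\theta[z]\subseteq X$ for $z\in Z$. Let $\theta':Z\times\N\to F(X)$ be given by $\theta'(z,n)=\theta(z)$. Identifying the copies of $X$ gives a morphism $\cY_\theta\otimes\N\to\cY_{\theta'}$. If $zR_\theta z'$ with $z'\in Z$, then $(z,0)R(z',n)$ in $\cY_\theta\otimes\N$ for some $n$, and $n\geq1$ by the above. Hence $(z,0)R_{\theta'}(z',n)$. This is impossible, since $(Z\times\{0\})\sqcup X$ is the image of a morphism $\cY_\theta\to\cY_{\theta'}$.

So $v_\theta(z)=R_\theta[z]$ defines a monotone map $v_\theta:Z\to\Up(X)$. The assignment $\theta\mapsto v_\theta$ is injective, because $i$, and hence $F(i)$, has a retraction. It is surjective: given a monotone $v:Z\to\Up(X)$, apply Lemma~\ref{support} to the frame on $Z\sqcup X$ with $R[z]=v(z)$ and $R[x]=\emptyset$. It is natural in $Z$ and $X$, since for p-morphisms $g:Z'\to Z$ and $f:X\to X'$ the map $g\sqcup f$ is a morphism $\cY_{\theta g}\to\cY_{F(f)\theta}$. Thus
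\[
\C(Z,F(X))\cong\Pos(Z,\Up(X))\cong\C(Z,G_\C(\Up(X)))
\]
naturally, and the Yoneda lemma completes the proof.
\end{proof}

In particular, on non-empty image-finite posets the functor $P_G\circ\Up$ of \cite{AB} is the only one giving a concrete representation.

\section{Applications}\label{apps}

In this section we decide the conditions of Theorem~\ref{main} for several classes of posets, and then turn to other modalities.

\subsection{Representations beyond Image-Finite Posets}

A poset is \emph{Noetherian} if it has no infinite strictly ascending sequence. In that case the \emph{depth} of a point is the ordinal $d(x)=\sup\{d(y)+1:x<y\}$.

\begin{theorem}\label{positive}
Let $\C$ be a covariety satisfying one of the following:
\begin{enumerate}
\item for some infinite cardinal $\kappa$, in every rooted member of $\C$ each point is incomparable with at most $\kappa$ points;
\item for some ordinal $\gamma$, every member of $\C$ is Noetherian and has only points of depth less than $\gamma$.
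\end{enumerate}
Then $\K(\C)$ is concretely isomorphic to $\CoAlg(G_\C\circ\Up)$.
\end{theorem}
\begin{proof}
Let $(Z,v)$ be a rooted reduced $P$-labelled poset in $\C$. We bound $|Z|$.

(i) The connected components of the incomparability graph of $Z$ have size at most $\kappa$. A point outside a component is comparable with all its members, and cannot lie between two incomparable ones. So it lies above the whole component or below it. It follows that $Z$ is a linear sum of its components.

Fix $p\in P$. A component lying strictly between two components which meet $v^{-1}(p)$ is contained in $v^{-1}(p)$. So at most two components meet $v^{-1}(p)$ without being contained in it. Let $B$ be the union of the components contained in $v^{-1}(p)$. If $x,y\in B$ and $x\leq z\notin B$, then the component of $z$ cannot lie between those of $x$ and $y$, so $y\leq z$. Hence the union of $B\times B$ with the identity is a bisimulation, and $|B|\leq1$. Therefore $|Z|\leq\kappa\cdot|P|$.

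(ii) Two points with the same label and the same strict upper bounds are related by a bisimulation, and so are equal. Thus, if at most $\mu$ points have depth less than $\alpha$, then at most $|P|\cdot2^\mu$ have depth $\alpha$. Recursion on $\alpha<\gamma$ gives a bound depending only on $|P|$ and $\gamma$.
\end{proof}

\begin{corollary}
The $\Box$-frames based on each of the following classes are concretely isomorphic to the coalgebras for an endofunctor on that class:
\begin{enumerate}
\item the posets with $|\up x|<\kappa$ for all $x$, for any infinite cardinal $\kappa$;
\item the posets in which every $\up x$ is a chain, that is, all frames of G\"odel--Dummett logic;
\item the Noetherian posets all of whose points have depth less than $\gamma$, for any ordinal $\gamma\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
These classes are covarieties, since a p-morphism maps $\up x$ onto $\up f(x)$, and strictly ascending sequences starting at $f(x)$ lift to ones starting at $x$. Now apply Theorem~\ref{positive}.
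\end{proof}

The representation of image-finite frames in \cite{AB} is the case $\kappa=\omega$ of (i). Note that every \emph{set} of $\Box$-frames falls under (i) for some $\kappa$.

\subsection{Arbitrary Frames and Frames of Width Two}

By Theorem~\ref{main} and the failure of products in $\Pos_p$ \cite{BK}, no single functor represents all $\Box$-frames. The following example proves this directly, and shows that the representation for chains does not survive the step to width two.

\begin{definition}
For an infinite cardinal $\lambda$, let $W_\lambda$ be the set $\lambda\times\omega$, where
\[
(\alpha,n)<(\beta,m)\iff m\geq n+2,\ \text{ or }\ m\in\{n,n+1\}\text{ and }\beta<\alpha.
\]
\end{definition}

This relation is irreflexive. It is transitive, since two steps which together raise the second coordinate by less than $2$ must both lower the first. The poset $W_\lambda$ is directed. It is also the union of two chains, given by the points with even and with odd second coordinate.

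\begin{theorem}\label{negative}
Let $\C$ be a covariety containing every directed poset which is a union of two chains. Then $\K(\C)$ is not equivalent to the category of coalgebras for any endofunctor on any covariety. In particular, the category of all $\Box$-frames is not equivalent to $\CoAlg(F)$ for any endofunctor $F$ on $\Pos_p$ or on $\mathbf{Set}$.
\end{theorem}
\begin{proof}
Label $W_\lambda$ in the chain $\omega$ by $v(\alpha,n)=n$. We claim that the result is reduced. Otherwise the greatest bisimulation $\sim$ relates some $(\alpha,n)$ and $(\alpha',n)$ with $\alpha<\alpha'$. Choose such a pair with $\alpha$ least, over all $n$. Since $(\alpha',n)<(\alpha,n+1)$, there is a point $(\beta,n+1)\geq(\alpha,n)$ with $(\beta,n+1)\sim(\alpha,n+1)$. Then $\beta<\alpha$, contrary to the choice of $\alpha$.

For every infinite cardinal $\mu<\lambda$, the upset $\up(\mu,0)$ is therefore rooted and reduced, and it has at least $\mu$ points. As $\lambda$ is arbitrary, $\C$ is not bounded, and Theorem~\ref{main} applies.
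\end{proof}

Directed posets validate the logic $\mathsf{KC}$ of weak excluded middle, and unions of two chains validate the logic $\mathsf{BW}_2$ of width two (see \cite{CZ}). So Theorem~\ref{negative} applies to the frames of every superintuitionistic logic contained in $\mathsf{KC}+\mathsf{BW}_2$.

\begin{remark}
An endofunctor $F$ on $\Pos$ cannot represent all $\Box$-frames either. In $\K(\Pos_p)$ epimorphisms are surjective, by Lemma~\ref{images}. Monomorphisms are injective, because the kernel of a morphism, with componentwise $\leq$ and $R$, is a frame whose projections are morphisms. So a morphism which is monic and epic is invertible.

On the other hand, let $(X,c)$ be an $F$-coalgebra and $x\in X$. Let $A$ be the two-element antichain and $B$ the two-element chain. Make $X\sqcup A$ and $X\sqcup B$ into coalgebras, using $F(i)c$ on $X$ and the constant value $F(i)(c(x))$ on the new points, where $i$ is the inclusion of $X$. The evident bijection $X\sqcup A\to X\sqcup B$ is then a monic and epic coalgebra morphism which is not invertible.
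\end{remark}

\subsection{Intuitionistic Liftings}

In \cite{AB}, the composite $P_G\circ T$ is proposed as a general way of turning an endofunctor $T$ on $\Pos$ into a semantics for an intuitionistic modal logic on image-finite posets. We now determine the $T$ for which any such lifting exists over all posets.

We need large posets which p-morphisms cannot collapse. The next lemma is essentially due to G.~Bezhanishvili and Kornell \cite[Sections 2 and 3]{BK}. We include a short proof by a different construction.

\begin{lemma}\label{rigid}
For every infinite cardinal $\lambda$ there is a poset $H$ of size $\lambda$, with exactly three maximal points, such that every p-morphism out of $H$ which is injective on these points is injective.
\end{lemma}
\begin{proof}
The points of $H$ are $a_{n,i}$ for $n<\omega$ and $i<3$, and $b_{\alpha,n}$ for $\alpha<\lambda$ and $n<\omega$. Let $A$ be the set of all $a_{m,i}$, and $A_n$ the set of those with $m<n$. We define the order by listing the sets $x^+=\{y:x<y\}$:
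\begin{align*}
a_{0,i}^+&=\emptyset, & a_{n+1,i}^+&=A_n\cup\{a_{n,j}:j\neq i\},\\
b_{0,n}^+&=A_{n+1}\cup\{a_{n+1,0}\}, & b_{\alpha,n}^+&=A\cup\{b_{\beta,m}:\beta<\alpha,\ m\geq n\}\quad(\alpha>0).
\end{align*}
This is a Noetherian partial order, and distinct non-maximal points have distinct sets $x^+$. Moreover no $x^+$ has a least element. Indeed, both points $a_{n,j}$ with $j\ne i$ are minimal in $a_{n+1,i}^+$; both $a_{n,0}$ and $a_{n+1,0}$ are minimal in $b_{0,n}^+$; and in the remaining case a least element would be some $b_{\beta,m}$, which is not below $b_{\beta,m+1}$.

Suppose that $f$ is a p-morphism out of $H$ which is not injective. Let $x$ be maximal among the points which are not alone in their fibre, and let $y$ be maximal in $f^{-1}(f(x))\setminus\{x\}$. Every point of $x^+$ is alone in its fibre, so $f[\up x]=f[\up y]$ gives
\[
x^+\subseteq y^+\subseteq x^+\cup\{x\}.
\]
Since $y^+$ has no least element, $y^+=x^+$. Hence $x$ and $y$ are two maximal points of $H$ identified by $f$.
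\end{proof}

\begin{theorem}\label{dichotomy}
Let $T:\Pos_p\to\Pos$ be the restriction of an endofunctor on $\Pos$. The following are equivalent:
\begin{enumerate}
\item the category of $T$-frames is concretely isomorphic to $\CoAlg(F)$ for some endofunctor $F$ on $\Pos_p$;
\item for some endofunctor $F$ on $\Pos_p$, there is a concrete functor from $T$-frames to $\CoAlg(F)$ which is injective on objects;
\item $|\up t|\leq2$ for every non-empty poset $X$ and every $t\in T(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and suppose that $X$ is non-empty and that $t_0,t_1,t_2\geq t$ are distinct elements of $T(X)$. Take $H$ as in Lemma~\ref{rigid}, with maximal points $m_0,m_1,m_2$ and $|H|>|F(1\sqcup X)|$. Let $j:X\to H\sqcup X$ and $j':X\to1\sqcup X$ be the inclusions. For $k<3$, let $e_k:1\sqcup X\to H\sqcup X$ fix $X$ and send the point $*$ of $1$ to $m_k$. Let $w:H\sqcup X\to T(X)$ send each $m_k$ to $t_k$ and all other points to $t$. This map is monotone, so we have $T$-frames
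\[
\gamma=T(j)\circ w\ \text{ on }H\sqcup X,\qquad \gamma_k=T(j')\circ w\circ e_k\ \text{ on }1\sqcup X.
\]
Let $c$ and $c_k$ be the corresponding coalgebra structures.

The map $j'$ has a retraction in $\Pos$, so $T(j')$ is injective. Hence the $\gamma_k$ are distinct, and so are the $c_k$. The $c_k$ agree on $X$, because $j'$ is a morphism to each $\gamma_k$ from the $T$-frame on $X$ with constant value $t$. So the three points $c_k(*)$ are distinct.

Let $r:H\sqcup X\to1\sqcup X$ collapse $H$ to $*$. Each $e_k$ is a morphism from $\gamma_k$ to $\gamma$, and $re_k=\id$. Hence
\[
F(r)(c(m_k))=F(re_k)(c_k(*))=c_k(*).
\]
So $F(r)\circ c$ restricts to a p-morphism $H\to F(1\sqcup X)$ which is injective on maximal points. By Lemma~\ref{rigid} it is injective, contrary to the choice of $H$. This proves (iii).

Assume (iii). Replacing $T(\emptyset)$ by $\emptyset$ gives a functor $\Pos_p\to\Pos$ with the same frames, so we may suppose that $T(\emptyset)=\emptyset$. The labels of a rooted $T(X)$-labelled poset then lie in a chain with at most two elements. By Proposition~\ref{lifting}, it suffices to show that $\Pos_p$ is $\mathbf2$-bounded.

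We use the description of the prime filter space $N$ of the free Heyting algebra on one generator: it is the Rieger--Nishimura ladder with a least point added, and all points other than the least one are isolated (see e.g.\ \cite[Section 2]{Alm}). A $\mathbf2$-labelled poset $Z$ is a Kripke model in one variable. Let $\theta:Z\to N$ be the monotone map sending each point to its theory. If $\theta(z)<u$, then $u$ is isolated, so there are formulas $\varphi,\psi$ such that $u$ is the only prime filter containing $\varphi$ but not $\psi$. Then $z$ refutes $\varphi\to\psi$, and so $\theta(z')=u$ for some $z'\geq z$. Thus $\theta$ is a p-morphism, and $\theta(z)$ determines the label of $z$. If $Z$ is reduced, \eqref{star} gives $|Z|\leq|N|$.
\end{proof}

The functor $\Up$ extends to $\Pos$ by taking upward closures of images, and it violates (iii) on the two-element antichain. So $\Box$-frames cannot even be identified, over their own posets, with a subclass of the coalgebras for an endofunctor on $\Pos_p$. Passing to copointed functors or to comonads therefore does not help. The same holds for the downset functor, for the neighbourhood functor $\mathcal P(\Up(-))$, and for the identity functor.

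\begin{remark}
The argument from (ii) to (iii) also applies to Fischer Servi frames (see \cite{ABD}), with any notion of morphism which includes the embeddings of generated subframes. Let $X=\{x_0,x_1,x_2\}$ be discrete. Use the relation $\{(m_k,x_k):k<3\}$ on $H\sqcup X$, the relations $\{(*,x_k)\}$ on $1\sqcup X$, and the empty relation on $X$. The Fischer Servi confluence conditions hold because only maximal points are related. So there is no concrete functor, injective on objects, from all Fischer Servi frames to the coalgebras for an endofunctor on $\Pos_p$.
\end{remark}

\section{Conclusions and Future Work}\label{concl}

We have shown that the $\Box$-frames based on a covariety form a category of coalgebras over a covariety exactly when their posets have all small products. Whenever such a representation exists, the method of \cite{AB} provides one, and for the class of all frames none exists.

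Two questions about the criterion itself remain open here. The first is to describe syntactically the superintuitionistic logics whose frames have all small products. We have seen that these include G\"odel--Dummett logic and the logics of finite depth, and exclude every logic contained in $\mathsf{KC}+\mathsf{BW}_2$. The second is whether a covariety with finite products must have all small products.

\begin{thebibliography}{99}

\bibitem{AM} Aczel, P. and N.~Mendler, \emph{A final coalgebra theorem}, in: Category Theory and Computer Science, Lecture Notes in Computer Science \textbf{389} (1989), pp.~357--365.

\bibitem{Alm} Almeida, R.~N., \emph{Colimits and free constructions of Heyting algebras through Esakia duality}, arXiv:2402.08058.

\bibitem{AB} Almeida, R.~N. and N.~Bezhanishvili, \emph{Coalgebraic semantics for intuitionistic modal logic}, in: Advances in Modal Logic \textbf{15}, College Publications, 2024, pp.~59--77. arXiv:2406.10649.

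\bibitem{ABD} Almeida, R.~N., N.~Bezhanishvili and S.~M. Dukic, \emph{Coalgebraic semantics for Fischer Servi intuitionistic modal logic}. \url{https://staff.science.uva.nl/n.bezhanishvili/Papers/CMCS_Fischer_Servi.pdf}

\bibitem{Barr} Barr, M., \emph{Terminal coalgebras in well-founded set theory}, Theoretical Computer Science \textbf{114} (1993), pp.~299--315.

\bibitem{BK} Bezhanishvili, G. and A.~Kornell, \emph{The category of topological spaces and open maps does not have products} (2024), arXiv:2407.13951.

\bibitem{CZ} Chagrov, A. and M.~Zakharyaschev, ``Modal Logic,'' Oxford Logic Guides, Clarendon Press, 1997.

\bibitem{DG} De Berardinis, M. and S.~Ghilardi, \emph{Profiniteness, monadicity and universal models in modal logic}, arXiv:2305.04592.

\bibitem{dGP} de Groot, J. and D.~Pattinson, \emph{Modal intuitionistic logics as dialgebraic logics}, in: Proceedings of LICS 2020, pp.~355--369.

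\bibitem{dJ} de Jongh, D.~H.~J., \emph{A class of intuitionistic connectives}, in: The Kleene Symposium, North-Holland, 1980, pp.~103--111.

\bibitem{Ghi} Ghilardi, S., \emph{Free Heyting algebras as bi-Heyting algebras}, C. R. Math. Rep. Acad. Sci. Canada (1992), pp.~240--244.

\bibitem{KKV} Kupke, C., A.~Kurz and Y.~Venema, \emph{Stone coalgebras}, Electronic Notes in Theoretical Computer Science \textbf{82} (2003), pp.~170--190.

\bibitem{Lit} Litak, T., \emph{Constructive modalities with provability smack}, in: Leo Esakia on Duality in Modal and Intuitionistic Logics, Springer, 2014, pp.~187--216.

\bibitem{Pal} Palmigiano, A., \emph{A coalgebraic view on positive modal logic}, Theoretical Computer Science \textbf{327} (2004), pp.~175--195.

\bibitem{WZ} Wolter, F. and M.~Zakharyaschev, \emph{Intuitionistic modal logic}, in: Logic and Foundations of Mathematics, Kluwer, 1999, pp.~227--238.

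\end{thebibliography}

\end{document}
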